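\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HS}{\mathsf{HS}}
\newcommand{\HSst}{\mathsf{HS}_{\mathsf{st}}}
\newcommand{\HSct}{\mathsf{HS}_{\mathsf{ct}}}
\newcommand{\HSlin}{\mathsf{HS}_{\mathsf{lin}}}
\newcommand{\HSreg}{\mathsf{HS}^{\mathsf{reg}}_{\mathsf{st}}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\CTLs}{\mathsf{CTL}^{*}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MPL}{\mathsf{MPL}}
\newcommand{\WCL}{\mathsf{WCL}}
\newcommand{\EWCL}{\exists\mathsf{WCL}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
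\newcommand{\G}{\mathsf{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\md}[1]{\langle #1\rangle}

\title{Which Point-Based Properties Are Interval Properties?\\
Deciding First-Order Definability in $\CTLs$ and Path Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In model checking, Halpern and Shoham's interval temporal logic ($\HS$) is known to be strictly weaker than $\CTLs$ under the computation-tree-based semantics, and incomparable with it under the state-based one. These results do not tell us which $\CTLs$ properties can be stated with intervals. That question is an instance of the first-order definability problem for infinite trees, for which an algorithm has been obtained only for properties that impose a word condition on every branch.

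In this paper, we solve the problem for the whole of monadic path logic ($\MPL$), which contains $\CTLs$. We prove that, over infinite trees, first-order logic with the ancestor relation is exactly the intersection of $\MPL$ and weak chain logic, and that it is decidable whether an $\MPL$ sentence is first-order definable. It follows that one can decide whether a $\CTLs$ formula has an $\HS$ equivalent, and compute one if so. The answer is the same under the two semantics, and it does not change if $\HS$ is extended with regular expressions, chop, and iteration. The same formulas make up the common fragment of $\CTLs$ and $\PDL$.
\end{abstract}

\section{Introduction}

\emph{Point-based temporal logics}, such as $\LTL$ and $\CTLs$~\cite{EH86}, are the usual specification languages of model checking. \emph{Interval temporal logics} evaluate formulas on finite stretches of a computation instead. The best known of them is \emph{Halpern and Shoham's logic} $\HS$~\cite{HS91}, whose model checking problem was introduced in~\cite{LM13,MMMPP16}.

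The two families were compared by Bozzelli, Molinari, Montanari, Peron, and Sala~\cite{BMMPS}, who considered three semantics of $\HS$ under the homogeneity assumption. The trace-based variant $\HSlin$ is equivalent to $\LTL$. The computation-tree-based variant $\HSct$ is equivalent to \emph{finitary} $\CTLs$, in which quantifiers range over finite paths, and it is strictly weaker than $\CTLs$. The state-based variant $\HSst$, whose past is branching, is strictly stronger than $\HSct$ and incomparable with $\CTLs$. That neither branching variant subsumes $\CTLs$ is shown by means of one formula, $\forall\F p$.

This leaves the boundary between the two families undetermined. Given a $\CTLs$ specification, can we tell whether it has an interval counterpart? Does a branching past, or a richer set of interval operators, help to find one? For $\HSlin$, the first question is settled by Clarke and Draghicescu's test for expressibility in $\LTL$~\cite{CD88}.

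For the branching variants, we are led to a classical problem. Once counting of successors is allowed, finitary $\CTLs$ coincides over infinite trees with \emph{first-order logic} ($\FO$) with the ancestor relation~\cite{BBMP23,BDMMPa}, and $\CTLs$ with \emph{monadic path logic} ($\MPL$)~\cite{HT87,MR03}. The problem of recognizing the first-order definable tree languages goes back to Thomas~\cite{Tho84,Tho87}. For infinite trees, the closest earlier result is due to Benerecetti, Della Monica, Matteo, Mogavero, and Puppis~\cite{BDMMPc}, who describe it as the first for any subclass of the regular languages. They show that a property of the form ``every branch belongs to $L$'' is in $\FO$ if and only if $L$ is a star-free safety language. This covers universally quantified $\LTL$ formulas, but not nested path quantifiers. The same authors point out that Rabin's characterization of weak monadic second-order logic~\cite{Rab70} does not single out $\FO$ inside $\MPL$~\cite{BDMMPb}: indeed, $\forall\F p$ is both weakly definable and in $\MPL$.

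\paragraph{Our contribution.}
We characterize and decide first-order definability for all of $\MPL$. Let $\WCL$ be \emph{weak chain logic}, in which set variables range over finite chains. We first prove that, over infinite trees,
\[
\FO=\MPL\cap\WCL .
\]
In fact, an $\MPL$ property is in $\FO$ as soon as both it and its complement are projections of $\WCL$ properties (Corollary~\ref{cor:char}). We then use this to prove that \emph{it is decidable whether an $\MPL$ sentence is equivalent to an $\FO$ sentence} (Theorem~\ref{thm:dec}).

Finally, we return to intervals. Let $\HSreg$ be $\HSst$ extended with regular atoms, chop, and iteration. We prove that, over finite Kripke structures,
\[
\CTLs\cap\HSst\;=\;\CTLs\cap\HSreg\;=\;\CTLs\cap\PDL\;=\;\HSct ,
\]
and that membership of a $\CTLs$ formula in this class is decidable (Theorem~\ref{thm:hs}). Thus none of these extensions of $\HSct$ captures a single further $\CTLs$ property.

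The proofs draw on several earlier ideas. The characterization uses the composition method, as in~\cite{HT87,MR03}, and a tree analogue of pointlike sets~\cite{Hen88,PZ16}. Its main new step shows that, if two projections of $\WCL$ properties cannot be separated in $\FO$, this already happens on a class of trees where $\MPL$ collapses to $\FO$. The algorithm removes the infinite-path quantifiers one at a time, and each removal is a limitedness problem. Reductions of definability to limitedness, with counters attached to priorities, come from~\cite{CL08,CKLV13}; see also~\cite{BOW14}. We solve our instances by adapting Boja\'nczyk's game technique~\cite{Boj15}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} presents the logics, the known results that we use, and some examples. Section~\ref{sec:char} characterizes $\FO$ within $\MPL$, and Section~\ref{sec:dec} gives the decision procedure. In Section~\ref{sec:hs}, we derive the results on interval logics. The conclusions list some remaining questions.

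\section{Preliminaries}\label{sec:prel}

We use standard facts on automata, games, and Ehrenfeucht--Fra\"iss\'e (EF) arguments~\cite{Tho97}. In particular, parity games on arbitrary graphs are positionally determined~\cite{Zie98}. In a finite game with an $\omega$-regular winning condition, one can compute the winner and a finite-memory winning strategy~\cite{BL69}.

\subsection{Kripke structures and trees}

Let $\AP$ be a finite set of proposition letters. A \emph{Kripke structure} $\K$ consists of a set of states labelled by subsets of $\AP$, a left-total transition relation, and an initial state. As in~\cite{BMMPS}, states need not be reachable from the initial one. A \emph{trace} is a non-empty finite path. It is \emph{initial} if it starts at the initial state.

Unless otherwise stated, a \emph{tree} is unordered, finitely branching, without leaves, and labelled by subsets of a finite set of letters. We write $v\le w$ if $v$ is an ancestor of $w$ or $v=w$, and $t|_v$ for the subtree of $t$ rooted at $v$. A \emph{chain} is a set of pairwise comparable nodes, and a \emph{branch} is an infinite path from the root. The \emph{computation tree} $\CT(\K)$ is the unwinding of $\K$ from its initial state. A tree is \emph{regular} if it is isomorphic to $\CT(\K)$ for a finite $\K$.

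\subsection{Point-based temporal logics and monadic logics}

We write $\exists$ and $\forall$ for the path quantifiers of $\CTLs$, and $\X$, $\F$, $\G$ for ``next'', ``eventually'', and ``always''. Specifications are state formulas, evaluated at the initial state or at the root. \emph{Finitary} $\CTLs$ has the quantifier $\exists_f$, ranging over the traces from the current state, in place of $\exists$. The \emph{counting} versions of the two logics add the state formulas $\D^k\xi$, for $k\ge1$: at least $k$ successors satisfy $\xi$. By $\PDL$ we mean propositional dynamic logic~\cite{FL79} with tests and with the transition relation as its only atomic program.

The logics $\FO$ and $\MSO$ (monadic second-order logic) use the order $\le$ and one unary predicate per letter. Restricting set quantification to paths gives $\MPL$, and restricting it to finite chains gives $\WCL$. An $\EWCL$ sentence has the form $\exists\bar Y\chi$, where $\chi$ is in $\WCL$ and the variables $\bar Y$ range over \emph{arbitrary} sets. We regard $\bar Y$ as additional letters, and call a tree labelled with them \emph{decorated}.

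A run of a finite automaton along a finite path can be described by one finite chain per state. Hence $\WCL$ can express regular properties of finite paths, and it subsumes $\PDL$ (see~\cite{Car15}).

\begin{proposition}\label{prop:known}
The following hold over trees.
\begin{enumerate}
\item Satisfiability of $\MSO$ is decidable, and every satisfiable $\MSO$ sentence has a regular model~\cite{Rab69,Tho97}.
\item $\MPL$ and counting $\CTLs$ have the same expressive power~\cite{MR03}.
\item $\FO$ and counting finitary $\CTLs$ have the same expressive power~\cite{BBMP23,BDMMPa}.
\end{enumerate}
\end{proposition}

Item 1 is Rabin's theorem, applied to the first-child/next-sibling encoding of trees as full binary trees with padding nodes. It implies that two $\MSO$ properties that agree on regular trees agree on all trees. It also implies that an equivalent formula in any of the above logics, if it exists, can be found by enumeration.

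\subsection{The interval temporal logic $\HS$}

Formulas of $\HS$ are built from proposition letters by Boolean connectives and the modalities $\md{B}$, $\md{E}$, $\md{\overline B}$, and $\md{\overline E}$. They are evaluated on a trace $\rho$ of a Kripke structure as follows:
\begin{itemize}
\item $p$ holds if it labels all states of $\rho$ (homogeneity);
\item $\md{B}\psi$ (resp., $\md{E}\psi$) holds if $\psi$ holds on a non-empty proper prefix (resp., suffix) of $\rho$;
\item $\md{\overline B}\psi$ (resp., $\md{\overline E}\psi$) holds if $\psi$ holds on a trace having $\rho$ as a proper prefix (resp., suffix).
\end{itemize}
The other modalities of $\HS$ are definable. Among them, $\md{A}\psi$ says that $\psi$ holds on some trace starting at the last state of $\rho$. The fragment $\mathsf{ABE}$ uses only $\md A$, $\md B$, and $\md E$.

In $\HSst$, a structure $\K$ is a model of $\psi$ if all initial traces of $\K$ satisfy $\psi$. In $\HSct$, the same is required of $\CT(\K)$. An interval formula is \emph{equivalent} to another formula if they have the same finite Kripke structures as models.

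\begin{theorem}[\cite{BMMPS}]\label{thm:source}
Finitary $\CTLs$, $\HSct$, and $\mathsf{ABE}$ have the same expressive power, and the two semantics coincide on $\mathsf{ABE}$. These logics are strictly less expressive than both $\CTLs$ and $\HSst$.
\end{theorem}

The logic $\HSreg$ extends $\HSst$ with three constructs, in the style of~\cite{Mos83,BMMP20}. A regular language $R\subseteq(2^{\AP})^+$ holds on $\rho$ if it contains the sequence of labels of $\rho$. The \emph{chop} $\psi_1;\psi_2$ holds if $\rho$ splits into two traces, sharing an endpoint, that satisfy $\psi_1$ and $\psi_2$, respectively. The \emph{iteration} $\psi^+$ holds if $\rho$ splits in this way into one or more traces satisfying $\psi$.

\subsection{Some examples}

Neither $\forall\F p$ nor $\exists\G p$ is expressible in finitary $\CTLs$. Nevertheless, infinite paths may be dispensable in context. The requirement $\forall\G\,\exists\G\F p$, that $p$ can always be made to recur, is equivalent to $\forall\G\,\exists\F p$, and so to the $\HS$ formula $\md{\overline B}\md{E}p$.

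For a less evident case, let $\xi_n$ say that some trace of $n$ states, all labelled by $p$, starts at the current state. Then $\forall\G(\xi_n\to\exists\G p)$ is equivalent to the finitary property $\forall\G(\xi_n\to\xi_{n+1})$. Indeed, under the latter, every reachable state satisfying $\xi_n$ has a successor satisfying $\xi_n$. Expressibility therefore cannot be determined by inspecting the path subformulas separately.

\section{A characterization of $\FO$ within $\MPL$}\label{sec:char}

In this section, we show that $\FO=\MPL\cap\WCL$. We first describe a way of rebuilding trees from finite pieces that preserves $\WCL$ properties. We then prove that $\MPL$ collapses to $\FO$ on trees built from few pieces of small width. Finally, we rebuild several trees at once while keeping them indistinguishable in $\FO$.

\subsection{Pieces and assemblies}

For the purpose of measuring quantifier rank, we write $\WCL$ with chain variables only. The atomic formulas are $X\subseteq Y$, ``all nodes of $X$ carry $p$'', and ``$x\le y$ for some $x\in X$ and $y\in Y$''. For a tree $t$ and a finite chain $X$, the \emph{$r$-type} $\tp_r(t,X)$ is the set of formulas of rank at most $r$ true in $(t,X)$. We define $\tp_r(t)$ likewise; it carries the same information as $\tp_r(t,\emptyset)$. Over a given set of letters, there are finitely many $r$-types, and we can compute a defining formula for each of them. Only types realized by some tree are considered.

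\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item The type $\tp_r(t,X)$ does not change if pairwise disjoint subtrees, each with its portion of $X$, are replaced by trees with chains of the same $r$-types.
\item The type $\tp_r(t,X)$ is a computable function of the label of the root, its membership in $X$, and the number of its children of each $r$-type, counted up to $r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A chain meets at most one member of a family of disjoint subtrees, and its emptiness is expressible without quantifiers. In the EF game, Duplicator can thus use her strategy in that subtree and copy the rest of the move. For item 2, she pairs children of equal type as their subtrees are touched, which happens at most $r+1$ times. Computability follows from Proposition~\ref{prop:known}(1).
\end{proof}

\begin{definition}[Piece]
A \emph{piece} of $t$ is a non-empty finite set $P$ of nodes closed under ancestors. Its \emph{width} is the number of its maximal nodes. Its \emph{exits} are the nodes outside $P$ whose parent is in $P$. Its \emph{frame} is the finite tree formed by $P$ and the exits. For $r\ge1$, the piece is \emph{$r$-complete} if, for every finite chain $X$ of $t$, there is a chain $X'\subseteq P$ with $\tp_{r-1}(t,X')=\tp_{r-1}(t,X)$.
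\end{definition}

A piece that contains an $r$-complete piece is $r$-complete. Moreover, every tree has an $r$-complete piece of width at most $\ell_r$, the number of $(r-1)$-types of pairs $(t,X)$ over the given letters: take the root and the ancestors of one chain of each realized type.

\begin{definition}[Assembly]
An \emph{assembly} consists of an index set $I$, a tree $t_i$ with a piece $P_i$ for each $i\in I$, and an index $\nx(i,x)\in I$ for each exit $x$ of $P_i$. It \emph{generates} the trees $T_i$, where $T_i$ consists of $P_i$ with a copy of $T_{\nx(i,x)}$ in place of each exit $x$.
\end{definition}

Each $T_i$ is thus partitioned into copies of pieces, arranged in infinitely many layers.

\begin{lemma}\label{lem:assembly}
Suppose that each $P_i$ is $r$-complete in $t_i$, and that $\tp_r(t_{\nx(i,x)})=\tp_r(t_i|_x)$ for all $i$ and all exits $x$ of $P_i$. Then $\tp_r(T_i)=\tp_r(t_i)$ for all $i$.
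\end{lemma}
\begin{proof}
Let $T_i^h$ consist of the first $h$ layers of $T_i$, with the original subtrees left at the exits of the last layer. Then $T_i^1=t_i$, and $\tp_r(T_i^h)=\tp_r(t_i)$ for all $h$ by Lemma~\ref{lem:comp}.

We prove that $\tp_j(T_i)=\tp_j(t_i)$ for all $i$, by induction on $j\le r$. The case $j=0$ is trivial. Assume the statement for some $j<r$. By Lemma~\ref{lem:comp}, for every chain $X$ within the first $h$ layers,
\begin{equation}\label{eq:layers}
\tp_j(T_i,X)=\tp_j(T_i^h,X).
\end{equation}
Every finite chain of $T_i$ lies within finitely many layers. Its $j$-type is therefore realized in some $T_i^h$, and hence in $t_i$. Conversely, the $j$-type of a finite chain of $t_i$ is realized within $P_i$, and hence in $T_i$, by (\ref{eq:layers}) with $h=1$. Thus $\tp_{j+1}(T_i)=\tp_{j+1}(t_i)$.
\end{proof}

\subsection{From $\MPL$ to $\FO$ over tame trees}

A tree is \emph{$(m,\ell)$-tame} if it is generated by an assembly with at most $m$ indices, all of whose pieces have width at most $\ell$. The size of the pieces is not bounded, and their boundaries are not marked in the tree.

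\begin{lemma}\label{lem:tame}
For every $\MPL$ sentence and all $m,\ell\ge1$, there is an $\FO$ sentence that agrees with it on all $(m,\ell)$-tame trees.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:known}(2), it suffices to translate each state formula of counting $\CTLs$ into an $\FO$ formula that agrees with it at all nodes of tame trees. We use structural induction, whose only non-trivial case is $\exists\psi$.

View $\psi$ as an $\LTL$ formula over an alphabet $\Sigma$ that records the truth values of its maximal state subformulas. The $\Sigma$-letter of a node depends only on its subtree, and it is $\FO$-definable on tame trees by the inductive hypothesis. Let $k$ be the rank of a first-order sentence equivalent to $\psi$ over $\omega$-words. Let $\eta:\Sigma^+\to S$ be the morphism onto the finite semigroup of rank-$k$ first-order equivalence classes of words, and put $[s]=\eta^{-1}(s)$. Call $(s,e)$ \emph{accepting} if $e$ is idempotent and all words in $[s][e]^\omega$ satisfy $\psi$. By Ramsey's theorem, and since rank-$k$ equivalence respects infinite concatenation, a word satisfies $\psi$ if and only if it is in $[s][e]^\omega$ for some accepting pair.

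For an idempotent $e$, write $w\Rightarrow_e w'$ if $w<w'$ and the word along $(w,w']$ is in $[e]$. This relation is transitive and $\FO$-definable. Let $R^e_0$ be the set of all nodes, and put
\[
N^e_i(w)=\{w'\in R^e_i\mid w\Rightarrow_e w'\},\qquad
R^e_{i+1}=\{w\mid N^e_i(w)\text{ is not a chain}\}.
\]
These sets are $\FO$-definable, and $R^e_{i+1}\subseteq R^e_i$. By transitivity, $w\Rightarrow_e w'$ and $w'\in R^e_i$ imply $w\in R^e_i$. Let $h=\ell(m|S|+1)$. We claim that a node $v$ of a tame tree satisfies $\exists\psi$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] for some accepting $(s,e)$ and some $w\ge v$, the word along $[v,w]$ is in $[s]$ and $w\in R^e_h$;
\item[(b)] for some idempotent $e$, some $i<h$, and some $w\ge v$, the set $N^e_i(w)$ is a non-empty chain with no maximal node, and the infinite path from $v$ through it satisfies $\psi$.
\end{itemize}
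Both conditions are in $\FO$, because the path in (b) is definable from $v$ and $w$.

Suppose that a path from $v$ satisfies $\psi$. For some accepting $(s,e)$, it contains nodes $w_0\Rightarrow_e w_1\Rightarrow_e\cdots$ such that the word along $[v,w_0]$ is in $[s]$. If $w_0\in R^e_h$, then (a) holds. Otherwise, the greatest $i$ with $w_j\in R^e_i$ is less than $h$ and non-increasing in $j$. Let it be constantly $i$ from $j_0$ on. Then $N^e_i(w_{j_0})$ is a chain containing all $w_j$ with $j>j_0$, and (b) holds.

Conversely, (b) clearly implies $\exists\psi$. Assume (a). If $y\in R^e_{i+\ell}$, then $N^e_i(y)$ contains $2^\ell>\ell$ pairwise incomparable nodes. One of them lies outside the copy of a piece that contains $y$. We thus obtain a sequence
\[
w=w_0\Rightarrow_e w_1\Rightarrow_e\cdots\Rightarrow_e w_{m|S|+1}
\]
in which each segment $(w_{j-1},w_j]$ contains the root $y_j$ of a copy of a piece. Write the word along this segment as $u_ju'_j$, where $u_j$ ends at $y_j$. The subtrees at the nodes $y_j$ fall into at most $m$ isomorphism classes. So there are $i<j$ such that $\eta(u_i)=\eta(u_j)$ and the subtrees at $y_i$ and $y_j$ are isomorphic. The path from $y_i$ to $y_j$ can then be repeated forever. Since $\eta(u_ju'_i)=\eta(u_iu'_i)=e$, the resulting path spells a word of $[e]^\omega$ after $w$. Hence $v$ satisfies $\exists\psi$.
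\end{proof}

\subsection{The separation theorem}

\begin{theorem}\label{thm:sep}
Let $\alpha^+$ and $\alpha^-$ be $\EWCL$ sentences. If some $\MPL$ sentence is true in all models of $\alpha^+$ and false in all models of $\alpha^-$, then so is some $\FO$ sentence.
\end{theorem}
\begin{proof}
Let $\varphi$ be the $\MPL$ sentence, and let $\alpha^\pm=\exists\bar Y\chi^\pm$, where $\chi^+$ and $\chi^-$ have rank at most $r\ge1$. Let $\Theta$ be the set of $r$-types of decorated trees. We write $\equiv_k$ for equivalence with respect to the $\FO$ formulas of rank at most $k$ \emph{that do not mention $\bar Y$}.

Call a non-empty set $D\subseteq\Theta$ \emph{$k$-pointlike} if there are pairwise $\equiv_k$-equivalent decorated trees, one of each type in $D$. Call it \emph{pointlike} if it is $k$-pointlike for all $k$. Since $\Theta$ is finite, there is $k_0$ such that all $k_0$-pointlike sets are pointlike. For a decorated tree $t$, let
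\[
D(t)=\{\tp_r(t')\mid t'\equiv_{k_0}t\}.
\]
This set is pointlike, contains $\tp_r(t)$, and depends only on the $\equiv_{k_0}$-class of $t$.

We will show that no pointlike set contains both a type satisfying $\chi^+$ and a type satisfying $\chi^-$. Then no $\equiv_{k_0}$-class contains models of both $\alpha^+$ and $\alpha^-$, and the union of the classes containing a model of $\alpha^+$ is the required $\FO$ property.

Let $I=\{(D,\theta)\mid D\text{ pointlike},\ \theta\in D\}$ and $\ell=\ell_r|\Theta|$. By Lemma~\ref{lem:tame}, $\varphi$ agrees on $(|I|,\ell)$-tame trees with an $\FO$ sentence, of rank $k$ say. We build an assembly indexed by $I$.

\paragraph{Choice of the pieces.}
Fix a pointlike set $D$ and a large number $k'$. Choose trees $t_{D,\theta}$ of type $\theta$, for $\theta\in D$, that are pairwise $\equiv_{k'+\ell}$-equivalent. For each $\theta$ in turn, mark the at most $\ell_r$ maximal nodes of an $r$-complete piece of $t_{D,\theta}$, and mark matching nodes in all the other trees according to the EF game. In the end, each tree carries a tuple of at most $\ell$ marks, and the marked trees are pairwise $\equiv_{k'}$-equivalent. Let $P_{D,\theta}$ consist of the marked nodes of $t_{D,\theta}$ and their ancestors. This piece is $r$-complete and has width at most $\ell$.

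Let $F_{D,\theta}$ be its frame, in which the nodes of the piece keep their undecorated labels and each exit $x$ is labelled by $D(t_{D,\theta}|_x)$. This structure is definable in the marked tree by $\FO$ formulas that do not mention $\bar Y$ and whose rank depends only on $k_0$. We can therefore choose $k'$ so that, for each $D$, the frames $F_{D,\theta}$ are pairwise $\equiv_k$-equivalent.

\paragraph{The generated trees.}
For an exit $x$ of $P_{D,\theta}$, put
\[
\nx((D,\theta),x)=\bigl(D(t_{D,\theta}|_x),\ \tp_r(t_{D,\theta}|_x)\bigr).
\]
The generated trees $T_{D,\theta}$ are $(|I|,\ell)$-tame, and $T_{D,\theta}$ has type $\theta$ by Lemma~\ref{lem:assembly}.

We claim that $T_{D,\theta}\equiv_k T_{D,\theta'}$ for all $\theta,\theta'\in D$. Duplicator maintains a partial matching between copies of pieces in the two trees, and a $k$-round game on the frames of each matched pair. Matched copies have indices with the same first component. Initially, the two top copies are matched.

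When Spoiler picks a node, Duplicator descends through the copies leading to it. In each copy before the last, she treats the exit leading to the node as a move of Spoiler in the local game. Her answer is an exit with the same label, so the copies attached at these two exits can be matched. In the last copy, she treats the node itself as a local move, and her local answer is her answer in the main game.

Each local game receives at most one move per round. Local answers respect equality, so the matching stays consistent. The order relation between two chosen nodes is determined by their representatives in the frame of the last copy through which both descents pass. Hence Duplicator wins.

It follows that, for fixed $D$, the trees $T_{D,\theta}$ all agree on $\varphi$. Since $\chi^+$ implies $\varphi$ and $\chi^-$ implies $\neg\varphi$, the set $D$ cannot contain types of both kinds.
\end{proof}

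Applying the theorem to sentences equivalent to $\varphi$ and $\neg\varphi$, we obtain the main result of the section.

\begin{corollary}\label{cor:char}
For an $\MPL$ sentence $\varphi$, the following are equivalent: (i)~$\varphi$ is definable in $\FO$; (ii)~$\varphi$ is definable in $\WCL$; (iii)~both $\varphi$ and $\neg\varphi$ are definable in $\EWCL$.
\end{corollary}

\section{Deciding first-order definability}\label{sec:dec}

We now make condition (iii) of Corollary~\ref{cor:char} effective. We start with a limitedness problem, which the algorithm will solve twice for each path quantifier.

\subsection{A limitedness problem}

Fix a set $[0,d]$ of \emph{priorities}. An infinite sequence of priorities is \emph{even} if the greatest priority that occurs infinitely often is even. For $n\ge2$, the \emph{$n$-counter} takes values in $[0,n^{d+1}-1]\cup\{\infty\}$. A priority $\pi$ updates a finite value $a$ to $a\oplus\pi$ as follows: clear the $\pi$ least significant base-$n$ digits of $a$, and then add $n^\pi$ if $\pi$ is even. If the result reaches $n^{d+1}$, it is replaced by $\infty$, and the counter \emph{overflows}.

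\begin{lemma}\label{lem:counter}
\begin{enumerate}
\item If $a\le a'$, then $a\oplus\pi\le a'\oplus\pi$.
\item Every even sequence makes the counter overflow.
\item A sequence that makes the counter overflow from $0$ has a factor with $n$ occurrences of some even priority and no greater priority.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate. For item 2, let $\pi$ be the greatest recurring priority. From some point on, $\lfloor a/n^\pi\rfloor$ never decreases, and it increases at each $\pi$. For item 3, an overflow requires a carry. Until the first carry, the digit of weight $n^\pi$, for $\pi$ even, counts the occurrences of $\pi$ since the last greater priority.
\end{proof}

Let $C$ be a finite set of \emph{claims}. A \emph{position} in a tree is a pair of a node and a claim.

\begin{definition}[Local operator]
A \emph{local operator} $\Phi$ is given by $\MSO$ sentences $\sigma_c$, for $c\in C$. For a tree $t$ and sets of positions $U_0,\dots,U_d$, the set $\Phi(U_0,\dots,U_d)$ contains $(v,c)$ if $\sigma_c$ holds in $t|_v$ when each node $x>v$ is additionally labelled by $\{(\pi,c')\mid(x,c')\in U_\pi\}$. We require $\Phi$ to be monotone in $U_0,\dots,U_d$.
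\end{definition}

Given $t$ and $n$, let $W^n_\infty$ be the set of all positions. Let $(W^n_a)$, with $a$ ranging over the finite values of the $n$-counter, be the greatest solution of
\begin{equation}\label{eq:system}
W_a=\Phi(W_{a\oplus0},\dots,W_{a\oplus d}).
\end{equation}
For a class $L$ of trees and a set $C_0\subseteq C$, we say that $n$ is a \emph{bound} if, in every tree of $L$, no position $(\mathit{root},c)$ with $c\in C_0$ belongs to $W_0^n$.

\begin{proposition}\label{prop:lim}
Given $\Phi$, $C_0$, and an $\MSO$ sentence defining $L$, one can decide whether a bound exists, and compute one if so.
\end{proposition}
\begin{proof}
We work on binary encodings of trees. Translate the sentences $\sigma_c$ into one nondeterministic parity tree automaton, with state set $Z$ and a start state $z_c$ for each $c$. Since the additional labels occur only below the starting node, we may let the automaton read those of each node at its binary parent. It ignores additional labels on padding nodes.

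We regard a transition as a set of \emph{moves} of the form (direction, action, target state). For each direction, it contains one move with action $\varepsilon$, whose target is the state sent in that direction. For each pair $(\pi,c)$ in the additional label that the transition reads for that direction, it also contains a \emph{call}, with action $\pi$ and target $z_c$. From now on, a transition is available whenever its source state and its ordinary letter fit. We add to $Z$ a state $z_0$ having all the transitions of the states $z_c$ with $c\in C_0$.

The \emph{$n$-game} on a tree has configurations (node, state, counter value). Prover chooses an available transition, and loses if there is none. Refuter chooses one of its moves, and the counter is updated by the action, where $a\oplus\varepsilon=a$. Prover wins as soon as the counter overflows. She wins an infinite play if it has infinitely many calls, or if its states satisfy the parity condition. This is a parity game.

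Prover wins from $(v,z_c,a)$ if and only if $(v,c)\in W^n_a$. In one direction, she follows an accepting run for the labelling $U_\pi=W^n_{a\oplus\pi}$, and starts a new run after each call. In the other, the $\varepsilon$-moves of a winning strategy form an accepting run on a labelling all of whose calls are winning. By monotonicity, the winning positions thus form a post-fixed point of (\ref{eq:system}). So $n$ is a bound if and only if Prover loses from $(\mathit{root},z_0,0)$ on every tree of $L$.

\medskip\noindent\emph{Claim 1.} If Prover wins from $(\mathit{root},z_0,0)$, she has a winning strategy that depends only on the node and the state.

Let $f$ be a positional strategy that wins from all her winning configurations. Let $a(v,z)$ be the least value with which she wins at $(v,z)$, if there is one. At $(v,z)$, she plays $f(v,z,a(v,z))$. A move from $(v,z)$ to $(v',z')$ with action $\pi$, possibly $\varepsilon$, satisfies $a(v,z)\oplus\pi=\infty$ or $a(v',z')\le a(v,z)\oplus\pi$. By Lemma~\ref{lem:counter}(1), until the counter overflows, $a(v,z)$ is therefore defined and at most the actual value. Along an infinite play with finitely many calls, $a(v,z)$ is eventually non-increasing, hence eventually constant. From then on, the play is a play of $f$ from a winning configuration, so it satisfies the parity condition. This proves the claim.

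\medskip
Let $\mathcal A$ be a nondeterministic parity automaton for the encodings of the trees in $L$. We define a finite game $H$, independent of $n$, between Builder and Pathfinder. A round starts from a state $q$ of $\mathcal A$ and a set $S\subseteq Z$; the first one starts from the initial state of $\mathcal A$ and $\{z_0\}$.
\begin{itemize}
\item Builder chooses a letter, a transition of $\mathcal A$ from $q$ on that letter, and an available transition for each $z\in S$. She loses if she cannot.
\item Pathfinder chooses a direction. For each $z\in S$, he \emph{keeps} some of the moves in that direction of the transition chosen for $z$.
\end{itemize}
The next round starts from the state of $\mathcal A$ in that direction and the set of targets of the kept moves. A \emph{thread} is a sequence of kept moves, one per round from the first round on, each leaving the state that the previous one enters. Pathfinder wins an infinite play if both of the following hold:
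\begin{itemize}
\item[(i)] no thread has infinitely many calls whose priorities form an even sequence;
\item[(ii)] the states of $\mathcal A$ violate its parity condition, or some infinite thread has finitely many calls and violates the parity condition on $Z$.
\end{itemize}
This condition is $\omega$-regular. Hence the next two claims complete the proof.

\medskip\noindent\emph{Claim 2.} If Builder wins $H$, there is no bound.

Fix $n$. Let Pathfinder maintain a finite counter value $a(z)$ for each $z\in S$, starting with $a(z_0)=0$. Once the direction is chosen, he computes, for each target $z'$, the minimum of $a(z)\oplus\pi$ over all offered moves from some $z$ to $z'$, where $\pi$ is the action of the move. If the minimum is finite, it becomes the new value of $z'$, and he keeps the moves attaining it. He keeps no other moves. Along a thread, these values are those of the $n$-counter. So no thread overflows, and (i) holds by Lemma~\ref{lem:counter}(2).

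Play Builder's winning strategy against this rule, for all sequences of directions. Condition (ii) fails in all these plays. Her choices thus form a binary tree with an accepting run of $\mathcal A$, which encodes a tree of $L$. In the $n$-game on this tree, let Prover use Builder's transitions. By Lemma~\ref{lem:counter}(1), until the counter overflows, the current state $z$ is in $S$ and $a(z)$ is at most the actual value. Hence she is never stuck. Along an infinite play with finitely many calls, $a(z)$ is eventually non-increasing, hence eventually constant, and from then on all moves of the play are kept. The play therefore has a common tail with a thread. Since (ii) fails, it satisfies the parity condition. Thus Prover wins, and $n$ is not a bound.

\medskip\noindent\emph{Claim 3.} If Pathfinder wins $H$, a bound can be computed.

Compute a finite-memory winning strategy. Let $M$ be the number of triples consisting of $q$, $S$, and a memory state, and put $n=M|Z|+1$. Under this strategy, no thread makes the $n$-counter overflow. Otherwise, by Lemma~\ref{lem:counter}(3), the thread would have two calls of the same even priority, with no greater one in between, that leave the same state in rounds starting from the same triple. Builder could repeat the intervening rounds forever and violate (i).

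Suppose that Prover wins the $n$-game on some tree of $L$, and take her strategy from Claim 1. Let Builder play the letters of this tree, an accepting run of $\mathcal A$, and the transitions given by Prover's strategy. Every thread is a play of that strategy without overflow. Consequently, Builder is never stuck and (ii) fails, a contradiction. So $n$ is a bound.
\end{proof}

\subsection{Removing one path quantifier}

By Proposition~\ref{prop:known}, we may assume that the input is a state formula $\varphi$ of counting $\CTLs$. List its subformulas of the form $\exists\psi$ or $\D^k\xi$ as $\gamma_1,\dots,\gamma_m$, inner ones first. Introduce a letter $b_i$ for each $\gamma_i$, and put $\AP_j=\AP\cup\{b_1,\dots,b_j\}$. We read $\gamma_i$ as a formula over $\AP_{i-1}$. It is then either $\exists\psi_i$, with $\psi_i$ in $\LTL$, or $\D^k$ applied to a Boolean combination of letters. For a tree $t$ over $\AP$, let $t^j$ be its expansion in which each $b_i$, for $i\le j$, marks the nodes satisfying $\gamma_i$.

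\begin{definition}[Certificate]
A \emph{$j$-certificate} for $\varphi'\in\{\varphi,\neg\varphi\}$ is an $\EWCL$ sentence $\alpha$ over $\AP_j$ such that, for all trees $t$ over $\AP$, we have $t^j\models\alpha$ if and only if $t\models\varphi'$.
\end{definition}

Nothing is required of $\alpha$ on incorrectly labelled trees. In this subsection, we assume that $\gamma_j=\exists\psi_j$ and that a $j$-certificate $\alpha$ for $\neg\varphi$ is given. We look for a $(j-1)$-certificate for $\varphi$.

A tree over $\AP_j$ has the form $t^j$ if and only if it satisfies the following conditions, where $i$ ranges over $[1,j]$:
\begin{itemize}
\item[(E)] every node satisfies $b_i\leftrightarrow\gamma_i$ for the counting formulas $\gamma_i$, and $b_i\to\exists\psi_i$ for the others;
\item[(A)] every branch satisfies $\Omega$, the conjunction of the formulas $\G(\psi_i\to b_i)$.
\end{itemize}
Condition (E) is expressible in $\EWCL$. Indeed, take a B\"uchi automaton for $\psi_i$, and guess a set $Y_q$ for each state $q$, with all $b_i$-nodes in the set of the initial state. For each $v\in Y_q$, require a final state $q'$ and a node $w>v$ in $Y_{q'}$ such that the automaton can pass from $q$ to $q'$ along $[v,w)$.

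Write the conjunction of $\alpha$ and (E) as $\exists\bar Y\chi$, with $\chi$ of rank at most $r\ge1$. A \emph{decorated} tree is now a tree over $\AP_j\cup\bar Y$. We have two facts:
\begin{itemize}
\item[(F1)] a decorated tree satisfying $\chi$ and (A) satisfies $\neg\varphi$;
\item[(F2)] if $t\models\neg\varphi$, then some decoration of $t^j$ satisfies $\chi$ and (A).
\end{itemize}

Fix a complete deterministic parity word automaton for $\Omega$, with initial state $q_0$ and with priorities from $[0,d]$ on its transitions. A claim is a pair $(\theta,q)$ of an $r$-type of decorated trees and a state of this automaton. Let $C_0$ consist of the claims $(\theta,q_0)$ such that $\theta$ satisfies $\chi$. A position $(\mathit{root},c)$ with $c\in C_0$ is \emph{initial}.

\begin{definition}[Decoration game]
The \emph{decoration game} is played on an arbitrary tree $u$ over $\AP_j$. A round from position $(v,\theta,q)$ proceeds as follows.
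\begin{enumerate}
\item Refuter chooses a node $w\ge v$.
\item Prover chooses a piece $P$ of $u|_v$ that contains $w$ and has width at most $\ell_r+1$, a labelling of $P$ over $\AP_j\cup\bar Y$, and a type $\theta_x$ for each exit $x$. The labelling must agree with $u$ on $\AP_{j-1}$, and must contain $b_j$ at least where $u$ does. Moreover, placing a tree of type $\theta_x$ at each exit $x$ must yield a tree of type $\theta$ in which $P$ is $r$-complete.
\item Refuter chooses an exit $x$. The new position is $(x,\theta_x,q')$, where $q'$ is reached from $q$ on Prover's labels along $[v,x)$. The \emph{priority of the round} is the greatest priority of these transitions.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:comp}(1), the last requirement in step 2 does not depend on the trees placed at the exits. Let $\Phi(U_0,\dots,U_d)$ be the set of positions from which Prover can ensure that the round is completed and ends in $U_\pi$, where $\pi$ is its priority.

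\begin{lemma}\label{lem:def}
$\Phi$ is a local operator, and its sentences $\sigma_c$ can be effectively chosen in $\WCL$.
\end{lemma}
\begin{proof}
Monotonicity is clear. The choices of $w$ and $P$ are first-order quantifications, as $P$ is given by $\ell_r+1$ nodes. The rest of the round is an $\MSO$ property of the frame of $P$, with the exits labelled by their memberships in the sets $U_\pi$. Indeed, by Lemma~\ref{lem:comp}(2), the type of the resulting tree, alone or with a chain $X\subseteq P$, is computed bottom-up from Prover's labels and the types $\theta_x$.

On finite unordered trees, an $\MSO$ sentence is effectively equivalent to a deterministic bottom-up automaton that counts the states of the children up to a threshold (see, e.g., \cite{Lib06}). The exits are leaves of the frame, so their states depend only on their labels. The states on $P$ can be guessed in $\WCL$, because each subset of $P$ is a union of $\ell_r+1$ finite chains. The transitions can then be checked in $\FO$.
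\end{proof}

We consider bounds for $\Phi$, $C_0$, and the $\MSO$-definable class $L=\{t^j\mid t\models\varphi\}$.

\begin{lemma}\label{lem:suff}
From a bound $n$, one can compute a $(j-1)$-certificate for $\varphi$.
\end{lemma}
\begin{proof}
The certificate asserts that there are an interpretation of $b_j$ and sets of positions $W_a$, one for each finite value of the $n$-counter, such that:
\begin{itemize}
\item every node satisfies $b_j\to\exists\psi_j$;
\item $\Phi(W_{a\oplus0},\dots,W_{a\oplus d})\subseteq W_a$ for all finite $a$, where $W_\infty$ is the set of all positions;
\item $W_0$ contains no initial position.
\end{itemize}
By Lemma~\ref{lem:def}, this is expressible in $\EWCL$. If $t\models\varphi$, it holds in $t^{j-1}$: take the correct interpretation of $b_j$ and the sets $W^n_a$.

Conversely, suppose that it holds in $t^{j-1}$ although $t\models\neg\varphi$. Let $u$ be $t^{j-1}$ with the guessed $b_j$. Every $b_j$-node of $u$ is a $b_j$-node of $t^j$. So Prover can play forever on $u$, from an initial position, by reporting the labels and types of the decorated tree given by (F2). As her piece, she takes an $r$-complete piece of width at most $\ell_r$, together with the path to $w$.

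By the second and third conditions, Refuter can keep the position outside $W_a$, where $a$ is the value obtained from $0$ by applying the priorities of the rounds played so far. In particular, the counter never overflows. But the play follows a branch satisfying $\Omega$, so its priorities form an even sequence. This contradicts Lemma~\ref{lem:counter}(2).
\end{proof}

\begin{lemma}\label{lem:nec}
If $\varphi$ is definable in $\FO$, then a bound exists.
\end{lemma}
\begin{proof}
Let $\varphi$ be equivalent to a $\WCL$ sentence of rank $r'\ge1$. Let $\ell'$ be such that every tree over $\AP$ has an $r'$-complete piece of width at most $\ell'$. Fix $t\models\varphi$ and an initial position in $t^j$. The \emph{summary} of a position $(v,\theta,q)$ is $(\tp_{r'}(t|_v),\theta,q)$. The number $N$ of possible summaries does not depend on $t$. We show that $n=\ell'(N+2)$ is a bound.

Consider the following \emph{jumping game} on $t^j$. It consists of \emph{stages} of $\ell'$ rounds of the decoration game. Before each stage, the position is replaced by its summary, and Prover chooses any position with that summary from which to continue. She loses if she cannot move, and she wins an infinite play if its priorities form an even sequence. This is a parity game.

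\paragraph{Prover loses the jumping game.}
Suppose that she has a winning strategy. When a stage starts at a node $v$, let Refuter fix an $r'$-complete piece of $t|_v$ with maximal nodes $w_1,\dots,w_{\ell'}$, allowing repetitions. In the $i$-th round of the stage, he chooses $w_i$ in step 1 if it lies in the current subtree, and the current node otherwise. In step 3, we consider all his choices. Gluing together the labelled pieces that Prover produces in all these plays gives a decorated tree $T$. We view $T$ as generated by two different assemblies.

The first has one piece for each round. By the rules of step 2, it satisfies the hypotheses of Lemma~\ref{lem:assembly} for rank $r$, when each piece is completed by trees of the announced types. So $T$ has the type claimed initially, and it satisfies $\chi$. Each branch of $T$ corresponds to a play won by Prover, and thus satisfies $\Omega$. By (F1), $T\models\neg\varphi$.

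The second has one piece for each stage, and retains only the labels in $\AP$. For a stage starting at $v$, take the union of the pieces played in its rounds, over all of Refuter's choices of exits. This is a piece of $t|_v$, whose exits are those of the last rounds. It contains each $w_i$, which is covered in the $i$-th round at the latest, so it is $r'$-complete. Jumps preserve $r'$-types. By Lemma~\ref{lem:assembly}, $T$ has the same $r'$-type over $\AP$ as $t$. Hence $T\models\varphi$, a contradiction.

\paragraph{The bound.}
Refuter therefore has a positional winning strategy in the jumping game. Let him use it in the decoration game on $t^j$, as if Prover always chose to stay where she is.

An infinite play would follow a branch of $t^j$, with $b_j$ possibly added at some nodes. Since $b_j$ occurs in no $\psi_i$ with $i\le j$, this branch would satisfy $\Omega$, and Prover would win. Hence every play is finite and ends with Prover unable to move.

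Moreover, no play makes the $n$-counter overflow from $0$. Otherwise, by Lemma~\ref{lem:counter}(3), some stretch of the play has $n$ rounds of an even priority $\pi$ and none of a greater priority. These rounds belong to at least $N+2$ stages. All these stages, except possibly the first, start within the stretch, so two that start within it have the same summary. The greatest priority between these two starting points is $\pi$. In the jumping game, Prover could repeat this part of the play forever, and beat Refuter's positional strategy.

From a position in $W^n_0$, by (\ref{eq:system}), Prover can keep moving either forever or until the counter overflows. So the initial position is not in $W^n_0$.
\end{proof}

\subsection{The decision procedure}

We can now prove the main result of the section.

\begin{theorem}\label{thm:dec}
It is decidable whether an $\MPL$ sentence is equivalent over trees to an $\FO$ sentence. If it is, such a sentence can be computed.
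\end{theorem}
\begin{proof}
Both $\varphi$ and $\neg\varphi$ have $m$-certificates, since they are Boolean combinations of letters of $\AP_m$ at the root. For $j=m,\dots,1$, we try to turn a pair of $j$-certificates into a pair of $(j-1)$-certificates.

If $\gamma_j$ is a counting formula, we replace $b_j$ by its $\FO$ definition. Otherwise, we apply Proposition~\ref{prop:lim} to the instance constructed above, and to the one obtained by exchanging $\varphi$ and $\neg\varphi$. If either has no bound, then $\varphi$ is not definable in $\FO$, by Lemma~\ref{lem:nec}. If both have one, Lemma~\ref{lem:suff} supplies the new certificates.

If all steps succeed, the two $0$-certificates define $\varphi$ and $\neg\varphi$ in $\EWCL$. By Corollary~\ref{cor:char}, $\varphi$ is then equivalent to an $\FO$ sentence, which we find by enumeration.
\end{proof}

Corollary~\ref{cor:char} and Theorem~\ref{thm:dec} also hold over any class of trees defined by an $\FO$ sentence $\beta$, as one sees by applying them to $\varphi\wedge\beta$. This covers full binary trees, either unordered or with the directions recorded in the labels.

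We conclude the section with lower bounds.

\begin{proposition}\label{prop:lower}
First-order definability is $\mathbf{2EXPTIME}$-hard for $\CTLs$ formulas and non-elementary for $\MPL$ sentences.
\end{proposition}
\begin{proof}
Let $\varphi$ be invariant under bisimulation, and let $p$ be a fresh letter. We show that $\varphi\wedge\forall\F p$ is definable in $\FO$ if and only if $\varphi$ is unsatisfiable. One direction is trivial.

For the other, suppose that $\varphi$ is satisfiable and that the conjunction has a $\WCL$ definition of rank $r\ge1$. Take a model $t$ of $\varphi$ in which all nodes have more than $\ell_r$ children. Let $p$ hold exactly at depth $h$, where $h$ exceeds the number of $r$-types. For each node $v$, choose an $r$-complete piece $P_v$ of $t|_v$ of width at most $\ell_r$. Some child of $v$ is an exit of $P_v$. So there is a path $v_0\cdots v_{h-1}$ from the root in which each $v_{i+1}$ is an exit of $P_{v_i}$. The subtrees at two of its nodes, $v_i$ and $v_j$ with $i<j$, have the same $r$-type. Put $\nx(v_{j-1},v_j)=v_i$, and $\nx(v,x)=x$ in all other cases. By Lemma~\ref{lem:assembly}, the tree generated from the root has the type of $t$. But it has a branch avoiding $p$, a contradiction.

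The bounds now follow from those for satisfiability of $\CTLs$~\cite{VS85} and of first-order logic over words~\cite{Sto74}. For the latter, let $\varphi$ say that some branch satisfies a given first-order sentence.
\end{proof}

\section{The common fragment of $\CTLs$ and $\HS$}\label{sec:hs}

The logics $\HSst$ and $\HSreg$ can distinguish structures with the same computation tree, so the previous results do not apply to them directly. We show that, whenever one of their formulas expresses a $\CTLs$ property, its references to the past can be replaced by a guessed decoration.

We use an auxiliary fragment of $\PDL$ with converse. \emph{Two-way formulas} are evaluated at states. They are built from proposition letters by Boolean connectives and the following rule. Let $\Delta$ be a finite set of two-way formulas, and let $\Delta(s)$ denote the set of those true at $s$. For each regular language $R\subseteq(2^\Delta)^*$, there are formulas $\md{R}^{\to}$ and $\md{R}^{\leftarrow}$. The former (resp., latter) holds at $s$ if there is a trace $s\,s_1\cdots s_k$ (resp., $s_1\cdots s_k\,s$), with $k\ge0$, such that $\Delta(s_1)\cdots\Delta(s_k)\in R$.

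\begin{lemma}\label{lem:twoway}
For every $\HSreg$ formula $\psi$, there is a two-way formula that holds at the initial state of a Kripke structure $\K$ if and only if $\K$ is a model of $\psi$.
\end{lemma}
\begin{proof}
By induction on $\psi$, we construct a finite set $\Delta$ and a regular language $R$ such that, in every structure, a trace $\rho$ satisfies $\psi$ if and only if its word $\Delta(\rho)$ is in $R$. Atoms, Boolean connectives, $\md B$, $\md E$, chop, and iteration are handled by closure properties of regular languages.

Let $\Delta$ and $R$ be given for $\psi$. A trace $\rho$ satisfies $\md{\overline B}\psi$ if and only if its last state satisfies $\md{(\Delta(\rho)^{-1}R)\setminus\{\varepsilon\}}^{\to}$. As $R$ has finitely many quotients, we can add all these formulas to $\Delta$. A finite automaton then computes the quotient and inspects the last letter. The case of $\md{\overline E}$ is symmetric.

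Finally, that no trace from the current state has its word outside $R$ is expressed by a two-way formula, with a case distinction on the first letter.
\end{proof}

The next argument uses the filtration technique of Fischer and Ladner~\cite{FL79}.

\begin{lemma}\label{lem:past}
Suppose that a $\CTLs$ formula $\varphi$ and a two-way formula $\xi$ agree at the initial state of every finite Kripke structure. Then $\varphi$ and $\neg\varphi$ are definable in $\EWCL$ over trees.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the least set that contains $\xi$ and $\AP$, is closed under subformulas, and contains all $\md{w^{-1}R}^{\to}$ along with $\md{R}^{\to}$, and all $\md{Rw^{-1}}^{\leftarrow}$ along with $\md{R}^{\leftarrow}$. This set is finite. A \emph{colour} is a set $\Gamma(s)$, for a state $s$ of some finite Kripke structure. Let $\mathcal G$ be the graph on colours with an edge from $\Gamma(s)$ to $\Gamma(s')$ for each transition $(s,s')$ of each such structure. Label each colour by the proposition letters it contains.

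In a coloured graph, a \emph{witness} for $\md{R}^{\to}$ or $\md{R}^{\leftarrow}$ at a vertex is a path as in the semantics, with truth values read from the colours. Such a formula of $\Gamma$ belongs to a colour if and only if it has a witness at that colour in $\mathcal G$. From left to right, project an actual witness. From right to left, use induction on the length of the path and closure under quotients.

Call a colouring of a tree or structure \emph{good} if it respects labels, maps edges to edges of $\mathcal G$, and provides a witness at each vertex for every formula $\md{R}^{\to}$ in its colour. Over trees, goodness is expressible in $\WCL$.

Let $\K$ be a finite structure with a good colouring. Let $\K'$ be the disjoint union of $\K$ and $\mathcal G$, with the initial state of $\K$, and with an extra transition from $g\in\mathcal G$ to $s\in\K$ whenever $\mathcal G$ has an edge from $g$ to the colour of $s$. Colour each vertex of $\mathcal G$ by itself. Every path of $\K'$ projects to a path of $\mathcal G$, so a formula with a witness at a state belongs to its colour. The converse also holds. For a state of $\K$, forward witnesses exist by goodness, and backward ones are obtained from $\mathcal G$ through the extra transitions. By induction on the nesting of formulas, every state $s$ of $\K'$ thus has colour $\Gamma(s)$. Since $\CT(\K')=\CT(\K)$, we conclude that $\K\models\varphi$ if and only if $\xi$ belongs to the colour of its initial state.

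Hence every regular tree has a good colouring, obtained by unwinding the true colours. Moreover, a regular coloured tree whose colouring is good satisfies $\varphi$ if and only if $\xi$ is in the colour of its root. By Proposition~\ref{prop:known}(1), both statements extend to all trees. So $\varphi$ (resp., $\neg\varphi$) holds if and only if there is a good colouring with (resp., without) $\xi$ at the root.
\end{proof}

We can now determine which $\CTLs$ properties are interval properties.

\begin{theorem}\label{thm:hs}
For a $\CTLs$ formula $\varphi$, the following are equivalent, where items 1--4 refer to finite Kripke structures:
\begin{enumerate}
\item $\varphi$ is expressible in $\HSct$ (equivalently, in $\mathsf{ABE}$ or in finitary $\CTLs$);
\item $\varphi$ is expressible in $\HSst$;
\item $\varphi$ is expressible in $\HSreg$;
\item $\varphi$ is expressible in $\PDL$;
\item $\varphi$ is definable in $\FO$ over trees.
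\end{enumerate}
Whether they hold is decidable and $\mathbf{2EXPTIME}$-hard. If they do, an equivalent $\mathsf{ABE}$ formula can be computed.
\end{theorem}
\begin{proof}
Item 1 implies item 2 by Theorem~\ref{thm:source}, and item 2 trivially implies item 3. Item 3 implies item 5 by Lemmata~\ref{lem:twoway} and~\ref{lem:past} and Corollary~\ref{cor:char}.

Item 1 implies item 4, because an $\LTL$ property of finite paths can be written as a regular program with tests. Item 4 implies item 5: the equivalence extends to all trees by Proposition~\ref{prop:known}(1), $\WCL$ subsumes $\PDL$, and Corollary~\ref{cor:char} applies.

To derive item 1 from item 5, we remove counting by the usual duplication argument. By Proposition~\ref{prop:known}(3), $\varphi$ is equivalent to a formula $\xi$ of counting finitary $\CTLs$. Let $k\ge1$ bound its counting constants, and let $\xi'$ be obtained by replacing each $\D^h$ with $\exists_f\X$. Given $\K$, let $\K_k$ have $k$ copies of each state, with transitions from all copies of $s$ to all copies of each successor of $s$. Then $\xi$ and $\xi'$ agree on $\K_k$. As $\K_k$ is bisimilar to $\K$, and $\varphi$ and $\xi'$ are invariant under bisimulation, $\varphi$ and $\xi'$ agree on $\K$.

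Decidability and hardness follow from Theorem~\ref{thm:dec} and Proposition~\ref{prop:lower}. The semantics of an $\mathsf{ABE}$ formula can be written directly in $\FO$, so an equivalent one can be found by enumeration.
\end{proof}

\section{Conclusions and future work}

We have shown that, over infinite trees, $\FO$ is the intersection of $\MPL$ and $\WCL$, and that first-order definability is decidable for $\MPL$. For model checking, this identifies the common part of the incomparable logics $\CTLs$ and $\HSst$ as $\HSct$. Together with~\cite{CD88}, it makes expressibility of a $\CTLs$ formula in $\HS$ decidable under each of the three semantics of~\cite{BMMPS}.

Some questions remain. For $\CTLs$ inputs, we have no elementary upper bound to set against $\mathbf{2EXPTIME}$-hardness. We also give no explicit bound on the size of the equivalent interval formula, since it is found by enumeration. Finally, both main proofs depend on the input being in $\MPL$: the characterization through the collapse over tame trees, and the algorithm through the nesting of path quantifiers. They do not settle first-order definability for arbitrary regular tree languages.

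\end{document}
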